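# A short proof of the Okazaki–Yamauchi theorems on a Siegel threefold over the Fermat quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four equations of the Siegel threefold $Z$ of van Geemen and Nygaard say that a $2\times2$ matrix is a column times a row. So, outside two lines, $Z$ is a $\mathbb G_m$-torsor over the Fermat quartic surface. We deduce both main theorems of Okazaki and Yamauchi from this fact. Their form of weight $(3,1)$ is the pullback of the K3 form $\omega$, and their form of weight 3 is $\frac{du}{u}\wedge\omega$, where $u$ is a fibre coordinate.

## 1. Results

For $\tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{pmatrix}\in\mathbb H_2$ put
$$\theta_{abcd}(\tau)=\sum_{x\in\mathbb Z^2+(a,b)/2}e^{\pi i(x\tau x^t+cx_1+dx_2)},$$
$$(X_0,\dots,X_3)=(\theta_{0000},\theta_{0100},\theta_{1000},\theta_{1100})(2\tau),\qquad (Y_0,\dots,Y_3)=(\theta_{1100},\theta_{1111},\theta_{1001},\theta_{1000})(\tau).$$
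The map $\alpha=[X:Y]$ takes values in the threefold $Z\subset\mathbb P^7_{\mathbb Q}$ defined by
$$\begin{aligned}Y_0^2&=2(X_0X_3+X_1X_2),& Y_1^2&=2(X_0X_3-X_1X_2),\\ Y_2^2&=2(X_0X_2-X_1X_3),& Y_3^2&=2(X_0X_2+X_1X_3).\end{aligned}$$
As in [OY], let $\Gamma_Z=\{\gamma\in\Gamma(2,4):\alpha\circ\gamma=\alpha\}$ and $Z^\circ=\Gamma_Z\backslash\mathbb H_2$. Let $\widetilde Z$ be the blow-up of $Z$ along the lines $\{Y=0,\ X_0=X_1=0\}$ and $\{Y=0,\ X_2=X_3=0\}$. Call the exceptional divisors $D_{01}$ and $D_{23}$. Put
$$F_Z=\theta_{0000}\theta_{0001}\theta_{0010}\theta_{0011}\theta_{0100}\theta_{0110}.$$

Write $\chi_a$ for the character of $\mathbb Q(\sqrt a)$, and $\chi=\chi_{-1}$. The newform in $S_3(\Gamma_0(16),\chi)$ is
$$g(z)=\sum a_ne^{2\pi inz}=\eta(4z)^6=\frac12\sum_{\beta\in1+2\mathbb Z[i]}\beta^2e^{2\pi i|\beta|^2z}.$$
Let $V_g$ be its $\ell$-adic representation, with geometric Frobenius traces $a_p$.

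**Theorem A** ([OY, Theorem 1.1]). *For every prime $\ell$,*
$$H^2(Z^\circ_{\overline{\mathbb Q}},\mathbb Q_\ell)\cong\big(1^{\oplus8}\oplus\chi_{-1}^{\oplus7}\oplus\chi_2^{\oplus2}\oplus\chi_{-2}^{\oplus2}\big)(-1)\oplus V_g .$$
*Its $L$-function is therefore $\zeta(s-1)^8L(s-1,\chi_{-1})^7L(s-1,\chi_2)^2L(s-1,\chi_{-2})^2L(s,g)$.*

**Theorem B** ([OY, Theorem 1.2]; conventions are in §2).

1. *$M_3(\Gamma_Z)=M_3(\Gamma_Z)^{KE}=\mathbb CF_Z$, and $\dim M_{(3,1)}(\Gamma_Z)=1$.*
2. *There is a generator $E_Z$ of $M_{(3,1)}(\Gamma_Z)$ with $\Phi E_Z=\Phi F_Z=4g(\tau_3/4)$. As differential forms on $\widetilde Z$,*
$$\operatorname{Res}_{D_{23}}F_Z=E_Z|_{D_{23}}\ne0,\qquad \operatorname{Res}_{D_{01}}F_Z=-E_Z|_{D_{01}}\neq0 .$$
3. *Both forms are Hecke eigenforms at all odd primes. Their Andrianov–Evdokimov $L$-functions outside $2$ satisfy*
$$L^{(2)}(s,F_Z)=L^{(2)}(s-1,E_Z)=L^{(2)}(s,g)\,L^{(2)}(s-1,g).$$
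4. *$E_Z$ generates an irreducible non-cuspidal automorphic representation $\Pi$ of $\mathrm{GSp}_4(\mathbb A)$. It is fixed by the adelic level group $\widetilde\Gamma_Z$ and gives a highest weight vector in the minimal $U(2)$-type $(3,1)$.*

**Two corrections to the printed statement.** Part (iii)(c) of [OY, Theorem 1.2] ends with $L_p(s,g)L_p(s+1,g)$, which contradicts part (i). That product is $L_p(s,E_Z)$.

Part (iii)(b) says that $E_Z$ and $F_Z$ coincide on the two divisors. With the standard residue on both, the minus sign above is necessary, and no rescaling removes it. In [OY, §3.4] the coincidence is formulated as two identities between Siegel operators. We prove those exactly as printed in §5.

**Previous work.** Van Geemen and Nygaard [GN] introduced $Z$, showed that it is birational to the cone over the Fermat quartic, and computed the Hodge numbers of $\widetilde Z$. (I quote [GN] as it is reported in [OY].) So the projection to the quartic is theirs. For a related threefold, the identification of a product of six theta constants with a nowhere vanishing 3-form appears in [FS, §1]. The only proof of Theorems A and B that I know is that of [OY].

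**What is new.** The contribution is the proof, which derives both theorems from the torus action.

| Used in [OY] | Used here |
|---|---|
| Stratified point counts, Hodge numbers and Néron–Severi group of $\widetilde Z$ | One Gysin sequence |
| Otsubo's decomposition, the Jacobian of $X_0(64)$, tables of newforms | A fourth moment of Gauss sums |
| A normal crossing compactification, Oda–Schwermer's mixed Hodge theory | A Laurent expansion |
| The Soudry lift, with matching Schwartz functions and odd theta multipliers | The pullback of the K3 form |
| Classification of induced representations of $\mathrm{GSp}_4(\mathbb Q_p)$ | A coset count and an $L^2$ estimate |

No result of [OY] is used.

## 2. Classical facts and conventions

The group $\Gamma(N,2N)$ consists of the matrices $\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma(N)$ for which $B$ and $C$ have diagonal divisible by $2N$. Besides textbook material, we use four facts.

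**(F1)** ([Ig], [CGG, §§4, 6], [GN, §1].) Up to $\det(C\tau+D)^{1/2}$ and roots of unity, $\mathrm{Sp}_4(\mathbb Z)$ permutes the ten even theta constants. Their fourth powers lie in $M_2(\Gamma(2))$, and their product $\Theta$ lies in $M_5(\Gamma(2))$. Their ratios are $\Gamma(4,8)$-invariant, and $\alpha$ is $\Gamma(8)$-invariant.

**(F2)** (Igusa; see [GN, Proposition 1.7].) The squares of the even theta constants are ten rational quadratic forms in $X$. The map $[X]$ identifies $\Gamma(2,4)\backslash\mathbb H_2$ with the complement in $\mathbb P^3$ of the pairwise intersections of these quadrics, a union of 30 lines.

**(F3)** ([De, §7].) The eigenspaces of the diagonal group $\mu_4^4$ on $H^2$ of a diagonal quartic surface have dimension at most one.

**(F4)** (Deligne, Carayol, Saito; see [Sa].) The representation $V_g$ is irreducible, and $L(s,V_g)=L(s,g)$, including the factors at $2$ and $\ell$.

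**Modular forms.** We treat the weights $(3,k)$ for $k=3$ and $k=1$ together. Forms are scalar-valued for $k=3$ and take values in symmetric $2\times2$ matrices for $k=1$. For a symplectic similitude $M$ with positive multiplier, put $J=C\tau+D$ and
$$f|M=\det(J)^{-3}f(M\tau)\quad(k=3),\qquad f|M=\det(J)^{-1}J^{-1}f(M\tau)(J^{-1})^t\quad(k=1).$$
Put $q=e^{\pi i\tau_1/4}$. Modular forms of these weights are the same as invariant holomorphic differential forms
$$f\,\frac{dq}{q}\wedge d\tau_2\wedge d\tau_3,\qquad f_{11}\,d\tau_1\wedge d\tau_2+f_{12}\,d\tau_1\wedge d\tau_3+f_{22}\,d\tau_2\wedge d\tau_3 .$$
Using $d\tau_1$ in place of $dq/q$ would multiply both residues in Theorem B by the same constant.

**The Siegel operator.** Let $f$ have level 8. By Koecher's principle, its Fourier series runs over semipositive matrices. So as $\tau_1\to i\infty$, $f$ tends to a function of $\tau_3$ alone. For $k=1$ the limit is invariant under $J=\begin{pmatrix}1&0\\8&1\end{pmatrix}$, so only its $(2,2)$ entry can be nonzero. In both cases we call the resulting scalar function $\Phi f$.

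Consider a similitude with multiplier $n>0$ of the shape
$$M=\begin{pmatrix}n/d&*&b&*\\0&m_{11}&v_1&m_{12}\\0&0&d&0\\0&m_{21}&v_2&m_{22}\end{pmatrix},\qquad\det m=n.\tag{1}$$
Its $J$ is independent of $\tau_1$ and lower triangular, with diagonal $(d,\ m_{21}\tau_3+m_{22})$. Hence
$$\Phi(f|M)=d^{-k}\,(\Phi f)|m,\qquad\text{where }(\phi|m)(z)=(m_{21}z+m_{22})^{-3}\phi(mz).\tag{2}$$

As in [OY, §4.2], the Klingen part $M_3^{KE}$ is the complement of the cusp forms in the space of those $f$ for which $\Phi(f|\gamma)$ is cuspidal for all $\gamma\in\mathrm{Sp}_4(\mathbb Z)$.

## 3. The torsor

Adding and subtracting the equations of $Z$ turns them into
$$4\begin{pmatrix}X_0\\X_1\end{pmatrix}\begin{pmatrix}X_2&X_3\end{pmatrix}=R(Y):=\begin{pmatrix}Y_3^2+Y_2^2&Y_0^2+Y_1^2\\Y_0^2-Y_1^2&Y_3^2-Y_2^2\end{pmatrix}.\tag{3}$$
The equation $\det R(Y)=0$ defines the Fermat quartic
$$S:\ Y_0^4+Y_2^4=Y_1^4+Y_3^4 .$$

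Let $U=\{Y\ne0\}\subset Z$ be the complement of the two lines. On $S$ the matrix $R(Y)$ has rank exactly one, so its factorization (3) is unique up to
$$X\mapsto(t^{-1}X_0,\ t^{-1}X_1,\ tX_2,\ tX_3).$$
Thus **$[Y]:U\to S$ is a $\mathbb G_m$-torsor over $\mathbb Q$.** For $a\in\{0,1\}$, the function $u=Y_j/X_a$ is a fibre coordinate wherever $Y_j$ and the corresponding row of $R$ are nonzero. In particular, $U$ is smooth and geometrically connected.

**Two pencils.** Let $\mathcal L$ be the line bundle on $S$ locally generated by $u$. The ratios $[X_0:X_1]$ and $[X_2:X_3]$ descend to nonconstant morphisms $S\to\mathbb P^1$. On a general fibre $C$ of the first, the four sections $Y_j/X_0$ generate $\mathcal L$ and give the inclusion $C\subset\mathbb P^3$. On a general fibre $C'$ of the second, the $Y_j/X_2$ do the same for $\mathcal L^{-1}$. Therefore
$$\mathcal L|_C=\mathcal O_C(1),\qquad\mathcal L|_{C'}=\mathcal O_{C'}(-1).\tag{4}$$

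**The blow-up.** By (3), the $Y_j$ generate the ideal of the two lines. So $\widetilde Z$ is the closure of the graph of $U\to S$. In the chart $X_a=1$, $Y=uy$, $y_j=1$, equation (3) expresses the other $X$'s as regular functions of $u\in\mathbb A^1$ and $y\in S$. The other line is symmetric, with $u^{-1}$ in place of $u$. Hence $\widetilde Z$ is the $\mathbb P^1$-bundle obtained from $U$ by adding the sections
$$D_{23}=\{u=0\},\qquad D_{01}=\{u=\infty\}.$$

**The modular variety.** Let $Z'$ be the preimage of the open set in (F2) under the finite map $[X]:Z\to\mathbb P^3$. It is defined over $\mathbb Q$ and contained in $U$. The group $\Gamma(2,4)$ fixes the functions $(Y_j/X_0)^2$, so it acts on $Z$ by sign changes of the $Y_j$, with kernel $\Gamma_Z$.

By (F2), $\alpha:\Gamma_Z\backslash\mathbb H_2\to Z'$ is then finite and generically injective. Since $Z'$ is smooth and connected, this map is an isomorphism. So **$Z^\circ$ is open in $U$, with complement of codimension at least 2.**

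## 4. Proof of Theorem A

By purity, $H^2(Z^\circ)=H^2(U)$. The Gysin sequence of the torsor is
$$\mathbb Q_\ell(-1)\xrightarrow{\ \pm c_1(\mathcal L)\ }H^2(S)\to H^2(U)\to H^1(S)(-1)=0,$$
and $c_1(\mathcal L)\neq0$ by (4). In view of (F4), it remains to prove
$$H^2(S)\cong\big(1^{\oplus9}\oplus\chi_{-1}^{\oplus7}\oplus\chi_2^{\oplus2}\oplus\chi_{-2}^{\oplus2}\big)(-1)\oplus V_g.\tag{5}$$

The Galois group of $\mathbb Q(i)$ commutes with $\mu_4^4$, so it acts diagonalizably by (F3). Hence $H^2(S)$ is semisimple. By Chebotarev's theorem it suffices to compare traces at primes $p\nmid2\ell$. We do so by Weil's method [We].

Put $\Sigma(t)=\sum_{x\in\mathbb F_p}e^{2\pi itx^4/p}$, and let $A$ be the average of $|\Sigma(t)|^4$ over $t\in\mathbb F_p^\times$. The affine cone over $S$ has $p^{-1}\sum_t|\Sigma(t)|^4$ points. So $\#S(\mathbb F_p)=p^2+p+1+A/p$, and the trace on $H^2(S)$ is $p+A/p$.

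If $p\equiv3\pmod4$, then $\Sigma(t)$ is a quadratic Gauss sum, so $A=p^2$. The trace is $2p$, in agreement with (5).

If $p\equiv1\pmod4$, let $\xi$ be a quartic character, $G_j$ the Gauss sum of $\xi^j$, and $\beta=\sum_x\xi(x)\xi(1-x)$. Then $\Sigma(t)=\sum_{j=1}^3\bar\xi(t)^jG_j$. The standard identities are
$$|G_j|^2=|\beta|^2=G_2^2=p,\qquad G_1G_3=\xi(-1)p=\chi_2(p)p,\qquad G_1^2=\beta G_2,\qquad G_3^2=\bar\beta G_2 .$$
So the coefficients of $1,\bar\xi,\bar\xi^2,\bar\xi^3$ in $\Sigma^2$ are
$$(1+2\chi_2(p))p,\qquad2G_2G_3,\qquad(\beta+\bar\beta)G_2,\qquad2G_1G_2 .$$
Parseval's identity gives
$$p+A/p=(16+4\chi_2(p))p+\beta^2+\bar\beta^2 .$$
Pairing $x$ with $1-x$ shows that $\beta\equiv\xi(1/2)^2\equiv1\pmod2$. Hence $\beta^2+\bar\beta^2=a_p$, and the trace again agrees with (5). ∎

## 5. Proof of Theorem B(1) and B(2)

Let $\omega$ be the holomorphic 2-form on the K3 surface $S$ given by $dY_1\wedge dY_2/Y_0^3$ in the chart $Y_3=1$. Denote its pullback to $U$ by $\omega$ as well, and put
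$$\Omega=\frac{du}{u}\wedge\omega .$$
This is independent of the choice of $u$, since $S$ has no nonzero 3-forms.

**Lemma 1.** *$M_{(3,1)}(\Gamma_Z)=\mathbb C\,\alpha^*\omega$ and $M_3(\Gamma_Z)=\mathbb C\,\alpha^*\Omega$.*

*Proof.* Outside codimension 2, the quotient map $\alpha$ is locally $(z_1,z_2,z_3)\mapsto(z_1^e,z_2,z_3)$. Invariant holomorphic forms descend under such a map, as their power series show. By Hartogs' theorem, the two spaces are therefore the spaces of holomorphic $r$-forms on $U$, for $r=2$ and $r=3$.

Expand such a form in a Laurent series along the fibres:
$$\sum_{n\in\mathbb Z}u^n\Big(\varphi_n+\frac{du}{u}\wedge\psi_n\Big).$$
Here $u^n\psi_n$ is a global section of $\Omega_S^{r-1}\otimes\mathcal L^n$. If it vanishes, then $u^n\varphi_n$ is a global section of $\Omega_S^r\otimes\mathcal L^n$.

A smooth fibre of either pencil has trivial conormal bundle, and trivial canonical bundle by adjunction. So on that fibre each $\Omega_S^j$ is filtered by trivial line bundles. If $n\ne0$, then by (4) $\mathcal L^n$ is negative on the general fibre of one of the pencils. Hence $H^0(S,\Omega_S^j\otimes\mathcal L^n)=0$, and only the term $n=0$ survives.

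The lemma now follows from $H^0(\Omega^1_S)=0$ and $H^0(\Omega_S^2)=\mathbb C\omega$. ∎

**Proof of B(1).** We have $F_Z=(\Theta/Y_0^4)\prod_j(Y_0/Y_j)$, so $F_Z\in M_3(\Gamma_Z)$ by (F1). By Lemma 1, $F_Z=c\,\alpha^*\Omega$ for some $c\neq0$. The theta series and Jacobi's identity $\theta_{00}\theta_{01}\theta_{10}=2\eta^3$ give
$$\Phi F_Z=(\theta_{00}\theta_{01}\theta_{10})^2=4\eta(\tau_3)^6=4g(\tau_3/4).$$
So $M_3(\Gamma_Z)$ contains no nonzero cusp form.

Each $F_Z|\gamma$ is a multiple of a product of six distinct even theta constants. Only the four $\theta_{00cd}$ have a nonzero constant term, so no $F_Z|\gamma$ has one. Thus every $\Phi(F_Z|\gamma)$ is cuspidal, and $M_3(\Gamma_Z)^{KE}=\mathbb CF_Z$. ∎

**Proof of B(2).** Define
$$E_Z=c\,\alpha^*\omega .$$
The residue formulas hold because $du/u$ has residue $1$ at $0$ and $-1$ at $\infty$.

The theta series show that $Y=qy$, with $y$ and $X$ holomorphic in $(q,\tau_2,\tau_3)$. At $q=\tau_2=0$ we have $y_3=2\theta_{00}(\tau_3)\ne0$ and $X_0=\theta_{00}(2\tau_3)\ne0$. Near such a point, the map $[y]$ to $S$ is therefore holomorphic, and $u=Y_3/X_0$ is $q$ times a unit. So for some holomorphic $h$,
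$$\alpha^*\omega=h\,d\tau_2\wedge d\tau_3+dq\wedge(\text{holomorphic}),\qquad\alpha^*\Omega=(h+O(q))\,\frac{dq}{q}\wedge d\tau_2\wedge d\tau_3 .$$
Letting $q\to0$ gives $\Phi E_Z=\Phi F_Z$. ∎

**The identities of [OY, §3.4].** These are $\Phi'(E_Z|g_j)=\Phi'(F_Z|g_j)$ for $j=0,2$, where $\Phi'$ lets $\tau_3\to i\infty$. The matrix $g_0$ interchanges $\tau_1$ and $\tau_3$, and $\Phi'(f|g_0)=-\Phi f$ in both weights. The matrix $g_2$ equals $Mg_0$, where $M$ is as in (1) with
$$n=d=1,\qquad b=0,\qquad v=0,\qquad m=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
So both identities follow from $\Phi E_Z=\Phi F_Z$ and (2). The two matrices lead to the same boundary component, which is why these identities do not detect the sign.

## 6. Proof of Theorem B(3)

Let $f$ be $F_Z$ or $E_Z$, of weight $(3,k)$. Put $\delta(n)=\mathrm{diag}(1,1,n,n)$.

**Lemma 2.**

(a) *For odd $n$, the matrix $\delta(n)$ normalizes the image of $\Gamma_Z$ modulo $8$.*

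(b) *If $\sigma\in\mathrm{Sp}_4(\mathbb Z)$ and $\sigma\equiv\mathrm{diag}(t_1,t_2,t_1^{-1},t_2^{-1})\pmod8$, then $f|\sigma=\chi(t_1t_2)f$.*

*Proof.* (a) If $n\equiv1\pmod4$, then $\delta(n)$ commutes with $\Gamma(2)$ modulo 8. It remains to treat $n=-1$. Conjugation by $\delta(-1)$ preserves $\Gamma(2,4)$ and corresponds to $\tau\mapsto-\bar\tau$. It preserves $\Gamma_Z$ because $\alpha(-\bar\tau)=\overline{\alpha(\tau)}$.

(b) The element $\sigma\in\Gamma(2,4)$ acts by signs on the $Y_j$. It multiplies both $\omega$ and $\Omega$ by the product of the four signs. If $t_1\equiv t_2\equiv1\pmod4$, then $\sigma\in\Gamma(4,8)$, so the four signs are equal by (F1). The matrices $\pm\mathrm{diag}(1,-1,1,-1)$ send $\tau_2$ to $-\tau_2$, which changes the sign of $Y_1$ alone. These cases generate all such $\sigma$. ∎

For odd $n$, let $\Delta_n$ be the set of integral similitudes with multiplier $n$ that are congruent to $\delta(n)$ modulo 8. The Hecke operator is
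$$T(n)f=n^k\sum_{M\in\Gamma(8)\backslash\Delta_n}f|M .$$
For $\gamma\in\Gamma_Z$, Lemma 2(a) gives $\gamma'\in\Gamma_Z$ such that $M\mapsto\gamma'M\gamma$ permutes these cosets. So $T(n)$ preserves the line $M_{(3,k)}(\Gamma_Z)$, and so does each double coset occurring in it. Thus $f$ is a Hecke eigenform.

Write $T(n)f=\lambda(n)f$. The nebentypus at $p$ is $\chi(p^2)=1$ by Lemma 2(b). So the Andrianov–Evdokimov factor at $p$ is, by definition, $Q(p^{-s})^{-1}$, where
$$Q(t)=1-\lambda(p)t+\big(\lambda(p)^2-\lambda(p^2)-p^{k-1}\big)t^2-p^k\lambda(p)t^3+p^{2k}t^4 .$$
We read off the eigenvalues from $\phi=\Phi f=4g(z/4)$, following Zharkovskaya's method [Zh].

**The cosets.** Let $n=p$ or $p^2$. The cosets $\Gamma(8)\backslash\Delta_n$ correspond bijectively to the left $\mathrm{Sp}_4(\mathbb Z)$-cosets of all integral similitudes with multiplier $n$. Since $\mathrm{Sp}_4(\mathbb Z)$ is transitive on primitive vectors, each of the latter contains a matrix (1) with $d>0$. The symplectic relations say that its starred entries are, up to order and sign, those of $d^{-1}\mathrm{adj}(m)v$.

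Reducing by the stabilizer of the first basis vector, we see that the cosets are indexed by:

- a divisor $d$ of $n$;
- an integral matrix $m$ of determinant $n$, modulo $\mathrm{SL}_2(\mathbb Z)$ on the left;
- $b\bmod d$, and $v\bmod d$ with $\mathrm{adj}(m)v\equiv0\pmod d$.

By the elementary divisor theorem there are $d^2$ pairs $(b,v)$, with one exception. For $n=p^2$, $d=p$ and $m\equiv0\pmod p$, there are $p^3$.

**The eigenvalues.** Choose $m\equiv\mathrm{diag}(1,n)$ and $b,v\equiv0$ modulo 8. Then $\sigma M\in\Delta_n$ for $\sigma\equiv\mathrm{diag}(d/n,1,n/d,1)$. By Lemma 2(b) and (2), this coset contributes $\chi(n/d)(n/d)^k\,\phi|m$ to $\Phi T(n)f$.

Since $g$ is an eigenform, $\sum_m\phi|m=n^{-2}a_n\phi$. The exceptional $m$ has $\phi|m=\chi(p)p^{-3}\phi$. Put $x=\chi(p)p^{k-2}$ and $w=\chi(p)p^2$, so that $xw=p^k$ and $a_{p^2}=a_p^2-w$. Summing the contributions gives
$$\lambda(p)=(1+x)a_p,\qquad\lambda(p^2)=(1+x+x^2)(a_p^2-w)+p^k-p^{k-1}.$$
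The coefficient of $t^2$ in $Q$ is then $xa_p^2+(1+x^2)w$, so
$$Q(t)=(1-a_pt+wt^2)(1-xa_pt+x^2wt^2).$$
Finally, $\chi(p)a_p=a_p$, because $a_p=0$ for $p\equiv3\pmod4$. Hence
$$L^{(2)}(s,f)=L^{(2)}(s,g)\,L^{(2)}(s-k+2,g).$$
The cases $k=3$ and $k=1$ give B(3). ∎

This also gives [OY, Corollary 1.3]. By Theorem A and Poincaré duality, the transcendental part of $H^2(Z^\circ)\oplus H^4_c(Z^\circ)$ is $V_g\oplus V_g(-1)$. Its $L$-function outside 2 is the one in B(3).

## 7. Proof of Theorem B(4)

Let $G=\mathrm{GSp}_4$. The group $\widetilde\Gamma_Z\subset G(\widehat{\mathbb Z})$ is generated by the closure of $\Gamma_Z$ and by $\delta(\widehat{\mathbb Z}^\times)$. By Lemma 2(a), it meets $\mathrm{Sp}_4(\mathbb Q)$ in $\Gamma_Z$. Strong approximation gives
$$G(\mathbb Q)\mathbb R_{>0}\backslash G(\mathbb A)/\widetilde\Gamma_Z=\Gamma_Z\backslash\mathrm{Sp}_4(\mathbb R).$$
So the components of $\widetilde E(h)=(E_Z|h)(i1_2)$, for $h\in\mathrm{Sp}_4(\mathbb R)$, are $\widetilde\Gamma_Z$-fixed automorphic forms on $G(\mathbb A)$. Let $\Pi$ be the representation they generate. It is non-cuspidal because $\Phi E_Z\neq0$. Other normalizations of the lift only twist $\Pi$ by a power of the absolute value of the multiplier.

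**The minimal type.** The components span the $U(2)$-type $(3,1)$, and holomorphy says that $\mathfrak p^-$ kills them. The weights of $\mathfrak p^+$ are $(2,0),(1,1),(0,2)$. By the Poincaré–Birkhoff–Witt theorem, every type they generate has highest weight $(k_1,k_2)$ with $k_1\ge3$ and $k_2\ge1$. The other component of $G(\mathbb R)$ adds only the dual types. So $(3,1)$ is minimal, and its highest weight component is the required vector.

**Square-integrability.** This is a special case of a theorem of Weissauer (see [Ma]), but the direct estimate is short. Let $f=E_Z|\gamma$ with $\gamma\in\mathrm{Sp}_4(\mathbb Z)$, and let $y=\operatorname{Im}\tau$. Work on the Siegel set where $\operatorname{Re}\tau$ is bounded, $y_1\ge y_3\ge\sqrt3/2$ and $|2y_2|\le y_3$. There $y$ is comparable to $\mathrm{diag}(y_1,y_3)$.

By §2, the Fourier series of $f_{11}$ and $f_{12}$ involve only indices $T$ with $T_{11}>0$. By symmetry, that of $f_{22}$ involves only $T_{22}>0$. Hence, for some $\epsilon>0$,
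$$f_{11},f_{12}=O(e^{-\epsilon y_1}),\qquad f_{22}=O(e^{-\epsilon y_3}).$$
The invariant squared norm $\det(y)\operatorname{tr}(yfy\bar f)$ is therefore $O(y_1e^{-\epsilon y_3})$. This is integrable against $\det(y)^{-3}dy$. Finitely many translates of the Siegel set cover $Z^\circ$, so $\widetilde E$ is square-integrable.

**Irreducibility.** A representation generated by finitely many square-integrable automorphic forms is admissible and unitary. So $\Pi$ is a direct sum of irreducibles.

An endomorphism of $\Pi$ preserves level, $U(2)$-type and annihilation by $\mathfrak p^-$. It therefore sends $\widetilde E$ to the lift of an element of $M_{(3,1)}(\Gamma_Z)=\mathbb CE_Z$. Since the components of $\widetilde E$ generate $\Pi$, the endomorphism is a scalar. Hence $\Pi$ is irreducible. ∎

## References

- [CGG] F. Cléry, G. van der Geer, S. Grushevsky, *Siegel modular forms of genus 2 and level 2*, arXiv:1306.6018.
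- [De] P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900, Springer, 1982.
- [FS] E. Freitag, R. Salvati Manni, *Some Siegel threefolds with a Calabi–Yau model II*, arXiv:1001.0324.
- [GN] B. van Geemen, N. O. Nygaard, *On the geometry and arithmetic of some Siegel modular threefolds*, J. Number Theory 53 (1995), 45–87.
- [Ig] J. Igusa, *On the graded ring of theta-constants*, Amer. J. Math. 86 (1964), 219–246.
- [Ma] S. Ma, *Square-integrability of holomorphic differential forms on locally symmetric varieties*, arXiv:2608.01551.
- [OY] T. Okazaki, T. Yamauchi, *On some Siegel threefold related to the tangent cone of the Fermat quartic surface*, arXiv:1310.1662.
- [Sa] T. Saito, *Modular forms and $p$-adic Hodge theory*, Invent. Math. 129 (1997), 607–620.
- [We] A. Weil, *Numbers of solutions of equations in finite fields*, Bull. Amer. Math. Soc. 55 (1949), 497–508.
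- [Zh] N. A. Zharkovskaya, *The Siegel operator and Hecke operators*, Funct. Anal. Appl. 8 (1974), 113–120.
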